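# A short proof of the Amann–Quast–Zarei theorem on submanifolds of symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amann, Quast and Zarei restrict the Cartan type of a submanifold of small codimension and controlled shape operator in a classical compact symmetric space. We prove their main theorem in full, without tables of homotopy groups or computer algebra. We include a short proof of the connectivity theorem on which it rests, and we treat several cases that the original argument does not exclude.

## 1. The theorem

For $1\le p\le q$, let $G_{\mathbb R}(p,q)$, $G_{\mathbb C}(p,q)$, $G_{\mathbb H}(p,q)$ be the Grassmannians of $p$-planes in $(p+q)$-space, oriented in the real case. The classical irreducible simply connected compact symmetric spaces form ten series, the *Cartan types*. The constants in [AQZ, Theorem A] are
$$k=k_P=\dim P-d,\qquad C_P=d/2-4,$$
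with $d$ as below. We list only the spaces with $C_P\ge1$, since the theorem is otherwise empty. The last column is $\dim P$ minus the dimension of the preceding member of the series.

| $P$ | range | $d$ | gap |
|---|---|---|---|
| $SU(n)$ | $n\ge6$ | $2n-2$ | $2n-1$ |
| $Spin(n)$ | $n\ge7$ | $2n-4$ | $n-1$ |
| $Sp(n)$ | $n\ge3$ | $4n-2$ | $4n-1$ |
| $SU(n)/SO(n)$ | $n\ge11$ | $n-1$ | $n$ |
| $SU(2n)/Sp(n)$ | $n\ge4$ | $4n-4$ | $4n-3$ |
| $Sp(n)/U(n)$ | $n\ge6$ | $2n-1$ | $2n$ |
| $SO(2n)/U(n)$ | $n\ge5$ | $4n-7$ ($15$ if $n=6$) | $2n-2$ |
| $G_{\mathbb R}(p,q)$ | $p+q\ge12$ | $p+q-2$ | |
| $G_{\mathbb C}(p,q)$ | $p+q\ge7$ | $2(p+q)-3$ | |
| $G_{\mathbb H}(p,q)$ | $p+q\ge4$ | $4(p+q)-5$ ($10$ if $p=q=2$) | |

The condition $\mathrm{Ric}_k\ge\delta$ means $\sum_{i=1}^k\sec(v,e_i)\ge\delta$ for all orthonormal $v,e_1,\dots,e_k$. We write $S_\nu|_W$ for the shape operator restricted to $W$ and then projected to $W$.

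**Theorem 1** ([AQZ, Theorem A]). *Let $P$ be as above, with $\mathrm{Ric}_k\ge\delta>0$. Let $Q\subset P$ be a compact connected embedded submanifold with focal radius $\rho$ and codimension $c$, where $1\le c\le C_P$. Suppose that, for some $0\le r<\rho$,*
$$|\operatorname{tr}S_\nu|_W|\le\tau:=\sqrt{k\delta}\,\tan\big(r\sqrt{\delta/k}\big)\tag{1}$$
*for all unit normals $\nu$ and tangent $k$-planes $W$. Suppose that $Q$ is homotopy equivalent to a symmetric space $X$ of compact type. Then the following hold, where $\Sigma$ is a possibly empty product of spheres of dimensions at least $10$.*

1. *If $P$ is a sphere, then $X=\Sigma$.*
2. *If $P$ is $\mathbb{CP}^q$ or $G_{\mathbb R}(2,q)$, then $X=X_1\times\Sigma$, where $X_1=\mathbb{CP}^s$ with $5\le s<q$, or $X_1=G_{\mathbb R}(2,s)$ with $10\le s<q$.*
3. *If $P$ is any other Grassmannian, then $X=X_1\times\Sigma$, where $X_1$ has the Cartan type of $P$.*
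4. *For all remaining $P$, the conclusion of 3 holds and $\Sigma$ has at least one factor.*

The conclusion describes the de Rham factors of $X$ itself. It therefore covers all four meanings of "isomorphic" in [AQZ]: homotopy equivalent, homeomorphic, diffeomorphic and isometric.

### Previous work

The only earlier argument I know is that of [AQZ]. It applies the connectivity theorem of Guijarro and Wilhelm [GW1], which extends Wilking's [W], together with their focal radius bound [GW2]. This shows that $Q\to P$ is $10$-connected. It then compares five tables of homotopy groups, over all products of irreducible spaces. That comparison is left to the reader or to computer algebra.

The comparison is also insufficient. For large $q$ and $n$, the homotopy sequences show that each of these pairs has isomorphic $\pi_i$ for $i\le9$:

- $\mathrm{EVII}=E_7/E_6U(1)$ and $G_{\mathbb R}(2,q)$;
- $\mathrm{EIX}=E_8/E_7Sp(1)$ and $G_{\mathbb R}(3,q)$;
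- $E_8\times S^7$ and $Spin(n)$;
- $\mathbb{CP}^5\times\mathbb{HP}^2$ and $G_{\mathbb C}(2,q)$.

This contradicts assertion (iii) in Step 2 of the original proof.

### What is new

- One explicit test function replaces the transverse Jacobi equation and the Hingston–Kalish index theorem used in [GW1] (§2).
- Steenrod operations eliminate all unwanted products at once (§4). The remaining irreducible factor is identified from a few classical homotopy groups (§5). These two sections replace the tables and their comparison.
- EVII and EIX admit $10$-connected maps to the Grassmannians above, so they require an additional argument. We exclude them by the Lawson–Simons vanishing theorem (§6).

No result of [AQZ] is used. The curvature bound is a hypothesis of the theorem, so we do not need their computation of the optimal $k$.

## 2. Connectivity

Let $\gamma$ be the geodesic starting from $Q$ with unit normal $\nu$. Let $e$ be a unit tangent vector of $Q$, extended parallel along $\gamma$. The index form is positive definite before the first focal point. Thus, if $0<b<\rho$, $\varphi(0)=1$ and $\varphi(b)=0$, then
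$$\langle S_\nu e,e\rangle<\int_0^b\big(\varphi'^2-\sec(\gamma',e)\varphi^2\big)\,dt.\tag{2}$$

**Proposition 2** (Guijarro–Wilhelm). *The inclusion $Q\to P$ is $N$-connected, where $N=d-2c+2\ge10$.*

*Proof.* Rescale so that $\delta=k$ and $\tau=k\tan r$. If $\rho>\pi/2$, summing (2) over a $k$-plane with $\varphi=\cos t$ gives $\operatorname{tr}S_{\pm\nu}|_W<0$ for both signs. This is impossible, so $r<\pi/2$.

Let $\Omega$ be the space of paths $[0,1]\to P$ with both ends in $Q$, with energy $\int|\gamma'|^2$. Identify $Q$ with the constant paths. The other critical points are the geodesics normal to $Q$ at both ends. Call them *chords*.

*A chord of length $L>2r$ has index at least $N$.* Parametrize it by arclength and put
$$\varphi(t)=\cos\big(\max\{0,\ r-t,\ t-L+r\}\big).$$
The parallel fields $e$ tangent to $Q$ at both ends form a space of dimension at least $\dim P-1-2(c-1)=N+k-1$. Consider the second variation $I(\varphi e,\varphi e)$ as a quadratic form in $e$. Its trace on any $k$-plane is at most
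$$k\int_0^L(\varphi'^2-\varphi^2)\,dt+2k\tan r\cos^2r=-k(L-2r)<0.$$
So it has at most $k-1$ nonnegative eigenvalues, and at least $N$ negative ones.

*There are no other chords.* This is the lifting argument of [GW1]. Let $\Omega'$ be the sublevel set of a regular energy value between $4r^2$ and $4\rho^2$. The space $\Omega$ is connected, because $Q$ is connected and $\pi_1P=0$. Critical points outside $\Omega'$ have index at least $2$, so $\Omega'$ is connected by Morse theory.

Cut a path in $\Omega'$ into two halves of equal length. The normal exponential map is a local diffeomorphism on vectors shorter than $\rho$. By the Gauss lemma, each half therefore lifts uniquely, starting from its end on the zero section. The paths whose two lifts end at the same vector form an open and closed subset of $\Omega'$. This subset contains the constant paths, so it is all of $\Omega'$. But the halves of a chord lift to distinct radial segments with distinct endpoints, since they reach the midpoint with opposite velocities. Hence $\Omega'$ contains no chord.

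All chords thus have index at least $N$. Morse theory, allowing degenerate critical points as in [Mil, §22], shows that $(\Omega,Q)$ is $(N-1)$-connected. Finally, $\pi_i(\Omega,Q)\cong\pi_{i+1}(P,Q)$. ∎

We obtain a $10$-connected map $f:X\to P$, with $\dim X=\dim P-c$. It induces isomorphisms on homotopy and cohomology in degrees at most $9$, and an injection on $H^{10}$. In particular, $X$ is a product of simply connected irreducible symmetric spaces.

## 3. Standard facts

We use Cartan's classification [H] and the classical topology of Lie groups and their quotients [B, MT]. Cohomological facts are stated where they are used.

**(A)** For an irreducible simply connected compact symmetric space $Y$, let $b(Y)$ be the degree of its first nonzero homotopy group.

- If $b=2$ and $Y$ is Hermitian, then $\pi_2=\mathbb Z$.
- The other spaces with $b=2$ have $\pi_2=\mathbb Z_2$. They are $SU(s)/SO(s)$ with $s\ge3$, the real Grassmannians with $p\ge3$, the spaces EI, EV, EVIII (whose isotropy groups are simple), and the five spaces $G/K'Sp(1)$ with
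$$(G,K')=(G_2,Sp(1)),\ (F_4,Sp(3)),\ (E_6,SU(6)),\ (E_7,Spin(12)),\ (E_8,E_7).\tag{3}$$
- If $b\ge3$, then $\pi_b=\mathbb Z$. The spaces with $b=3,4,5$ are, respectively, the simple groups, the quaternionic Grassmannians, and the spaces $SU(2s)/Sp(s)$. Those with $b\ge6$ are spheres, except for the Cayley plane ($b=8$) and $E_6/F_4$ ($b=9$).

**(B)** We use Bott's stable homotopy groups. In particular, $(\pi_4,\pi_5)$ is
$$(0,\mathbb Z)\text{ for }SU(s),\ s\ge3;\qquad(\mathbb Z_2,\mathbb Z_2)\text{ for }Sp(s);\qquad(0,0)\text{ for }Spin(s),\ s\ge7.$$
For $G_2,F_4,E_6,E_7,E_8$, the first nonzero homotopy group after $\pi_3$ has degree $6,8,9,11,15$, and it is $\mathbb Z$ in the last three cases [BS, Mim]. Also $\pi_7G_2=0$, $\pi_6S^3=\mathbb Z_{12}$, and $\pi_iS^3$ is finite for $i>3$.

**(C)** Let $\xi$ be the tautological bundle of $G_{\mathbb R}(p,q)$, $p\ge2$. Its classifying map to $BSO(p)$ has as homotopy fibre the Stiefel manifold $V$ of orthonormal $p$-frames in $\mathbb R^{p+q}$. This fibre is $(q-1)$-connected, with $\pi_qV=\mathbb Z$ for even $q$ and $\mathbb Z_2$ for odd $q$. Hence $\pi_iG_{\mathbb R}(p,q)=\pi_{i-1}SO(p)$ for $i<q$.

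Part 1 of Theorem 1 follows at once from (A). From now on, $P$ is not a sphere, so $b(P)\le5$.

## 4. All factors but one are spheres

**Proposition 3.** *$X=X_1\times\Sigma$ with $X_1$ irreducible.*

*Proof.* The first nonzero homotopy group of $P$ is $\mathbb Z$ or $\mathbb Z_2$. So exactly one factor $X_1$ has $b(X_1)=b(P)$, and all others have larger $b$. By (A), it suffices to exclude a factor $Y$ with
$$b(P)<j:=b(Y)\le9.$$

A generator of $\pi_jY=\mathbb Z$ gives a map $\alpha:S^j\to P$. By Hurewicz, there is $u\in H^j(P;\mathbb Z)$ such that $\alpha^*u$ is a generator and $f^*u$ is pulled back from $Y$. We also write $u$ for its reductions.

Call a class *decomposable* if it is a sum of products of lower-degree classes and Steenrod operations on lower-degree classes. Such classes vanish on $S^j$. Therefore **$u$ is decomposable neither mod $2$ nor mod $3$.**

Wu's formulas show that $w_i$ is decomposable unless $i$ is a power of $2$. Mod $3$, we have $\mathcal P^1c_2=c_4$ modulo products, so $c_4$ and the Pontryagin class $p_2$ are decomposable.

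**Groups.** In degrees at most $9$, the mod $2$ cohomology is generated by classes of degrees $3$ and $7$ and their images under $Sq^2$. So $j=7$. Unless $P=Spin(8)$, the group $H^7(P;\mathbb F_3)$ is spanned by $\mathcal P^1x_3$, where $x_3$ is the generator of degree $3$. This is a contradiction.

If $P=Spin(8)$, then $X_1$ is a simple group of dimension at most $20$ with $\pi_5=\pi_6=0$. By (B), there is none.

**$SU(2n)/Sp(n)$.** The only mod $2$ generators in this range are $x_5$ and $x_9=Sq^4x_5$. No $j$ is possible.

**$SU(n)/SO(n)$ and $Sp(n)/U(n)$.** The mod $2$ cohomology is generated by the Stiefel–Whitney classes of the standard isotropy-group bundle. So $j=4$ or $8$. But $\pi_4P$ and $\pi_8P$ are stable and finite, whereas $\pi_jY=\mathbb Z$.

**$SO(2n)/U(n)$.** The square-free monomials in classes $e_1,\dots,e_{n-1}$, with $\deg e_i=2i$, form a basis of the mod $2$ cohomology. Moreover $Sq^{2a}e_i=\binom ia e_{i+a}$, where $e_i=0$ for $i\ge n$ [MT, V]. In particular, $e_i^2=e_{2i}$.

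So $j=6$, $Y=S^6$ and $u=e_3+ae_1^3$. Since $f^*u$ comes from $S^6$, both
$$Sq^2u=(1+a)e_4\qquad\text{and}\qquad Sq^4u=e_5+ae_1e_4$$
vanish. This is impossible for $n\ge5$.

**Grassmannians.** In the complex and quaternionic cases, the cohomology is generated by the Chern classes of the tautological bundle. Since $c_3$ is decomposable mod $2$ and $c_4$ mod $3$, we must have $j=4$ and $P$ complex.

In the real case, the mod $3$ cohomology below degree $p+q-1$ is generated by the Pontryagin classes of $\xi$ and the even-degree Euler classes of $\xi$ and $\xi^\perp$. So either $j=4$, or $j\in\{6,8\}$ and $j\in\{p,q\}$. We now work mod $2$.

*Suppose $j=4$.* The classifying map to $BSO(p)$ or $BU(p)$ is $6$-connected. Hence $u=w_4+aw_2^2$ with $w_4\ne0$, and
$$Sq^2u=w_2w_4+w_6+aw_3^2\ne0.$$
But $Y$ is a quaternionic Grassmannian, so $H^6(Y)=0$, a contradiction.

*Suppose $j\in\{6,8\}$ and $j\in\{p,q\}$.* We claim that $u$ is a polynomial in the $w_i(\xi)$. For $j<q$ this follows from (C).

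For $j=q$ we have $p\ge4$. The degree $q+1$ part of $(1+w_2+\dots+w_p)^{-1}$ is nonzero in $H^*(BSO(p))$, since it contains $w_2^2w_3$ or $w_3^3$. It pulls back to $w_{q+1}(\xi^\perp)=0$. So the transgression is injective on $H^q(V)=\mathbb F_2$. Serre's exact sequence then shows that $H^q(BSO(p))\to H^q(P)$ is onto, proving the claim.

It follows that $\alpha^*w_j(\xi)\ne0$, so $j=p$. Pull $\xi$ back along $S^2\times S^p\to X_1\times Y\to P$, using a generator of $\pi_2X_1$. The resulting oriented rank $p$ bundle has $w_2w_p\ne0$. But $w_2w_p=Sq^2w_p$ by Wu's formula, and $Sq^2$ vanishes on a product of spheres. (This is a standard way to detect Whitehead products; compare [KMMT].) ∎

## 5. The remaining factor

We now know that $\pi_iX_1\cong\pi_iP$ for $i\le9$.

**Proposition 4.** *The factor $X_1$ is as in Theorem 1, unless*

- *$X_1=\mathrm{EVII}$ and $P$ is $\mathbb{CP}^q$ or $G_{\mathbb R}(2,q)$, or*
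- *$X_1=\mathrm{EIX}$ and $P=G_{\mathbb R}(3,q)$.*

*Proof.* If $b(P)=4$ or $5$, apply (A). If $b(P)=3$, then $X_1$ is a simple group with $\pi_7\ne0$. By (B), it is classical and $\pi_5$ determines its series.

**Suppose $\pi_2P=\mathbb Z$.** For the Hermitian spaces, the next nonzero homotopy group has the following degree.

| space | degree |
|---|---|
| $\mathbb{CP}^s$ | $2s+1$ |
| $G_{\mathbb R}(2,s)$, $s\ge3$ | $s$ |
| $Sp(s)/U(s)$ | $3$ |
| complex Grassmannians with $p\ge2$ | $4$ |
| $SO(2s)/U(s)$, $s\ge4$ | $6$ |
| $E_6/Spin(10)U(1)$ | $8$ |
| $E_7/E_6U(1)$ | $10$ |

These follow from (B), (C) and the homotopy sequence. For the last two, note that the subdiagram inclusions $Spin(10)\subset E_6\subset E_7$ induce isomorphisms on $\pi_3$.

The degrees $3$, $4$ and $6$ each determine the Cartan type, because
$$\mathbb{CP}^1=Sp(1)/U(1),\qquad G_{\mathbb R}(2,3)=Sp(2)/U(2),$$
$$G_{\mathbb R}(2,4)=G_{\mathbb C}(2,2),\qquad G_{\mathbb R}(2,6)=SO(8)/U(4).$$
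If $P$ is $\mathbb{CP}^q$ or $G_{\mathbb R}(2,q)$, the degree is at least $10$. This leaves EVII and the spaces in part 2, where $s<q$ by dimension.

**Suppose $\pi_2P=\mathbb Z_2$.** Write $X_1=G/K$ with $G$ simple and simply connected. If $P=SU(n)/SO(n)$, then $\pi_5X_1=\mathbb Z$. As $\pi_4K$ is finite, $\pi_5G$ is infinite. So $G=SU(s)$, and $X_1=SU(s)/SO(s)$ by (A).

Let $P=G_{\mathbb R}(p,q)$ with $p\ge3$. Since $q\ge6$, we have $\pi_4P=\pi_3SO(p)$ and $\pi_5P=\pi_4SO(p)$. The rank of $\pi_4(G/K)$ is the number of simple factors of $K$ minus one. So $K$ is not simple, and $X_1$ is a real Grassmannian or one of the spaces (3).

In the latter case, $\pi_4X_1$ has rank one and $\pi_5X_1=\pi_4K'\oplus\mathbb Z_2$. This forces $p\in\{3,5\}$ and $\pi_4K'=0$. Thus $G$ is $E_6$, $E_7$ or $E_8$, and
$$\pi_7X_1=\pi_6K\supset\mathbb Z_{12},\qquad\pi_8X_1=\pi_7K.$$

If $p=5$, then $q\ge7$ and $\pi_6SO(5)=\pi_6Sp(2)=0$. By (C), $\pi_7P$ has order at most $2$, a contradiction. So $p=3$ and $q\ge9$. Then $\pi_8P=\pi_7S^3$ is finite. Since $\pi_7SU(6)=\pi_7Spin(12)=\mathbb Z$, only EIX remains. ∎

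## 6. Excluding EVII and EIX

We use the following classical result, written in terms of the Euclidean second fundamental form.

**Theorem** (Lawson–Simons [LS]). *Let $M$ be a closed submanifold of a round sphere in Euclidean space, with Euclidean second fundamental form $B$. Let $0<m<\dim M$. If*
$$\Theta(B):=\sum_{i\le m<j}\Big(2|B(e_i,e_j)|^2-\langle B(e_i,e_i),B(e_j,e_j)\rangle\Big)<0$$
*for every orthonormal basis of every tangent space, then $H_m(M;\mathbb Z)=0$.*

Suppose that an exception in Proposition 4 occurs. Put $m=10$ for EVII and $m=12$ for EIX. By (B), $\pi_mX_1$ maps onto $\pi_9E_6$ or $\pi_{11}E_7$, respectively. So $\pi_mQ$ is infinite. We will contradict this by applying the Lawson–Simons theorem to the frame bundle of $\xi|_Q$.

**Step 1: $q$ is large.** EVII has dimension $54$, so in that case $q>27$ and $\pi_{10}P=0$. Hence $N=10$. This excludes $\mathbb{CP}^q$, for which $N$ is odd. For $G_{\mathbb R}(2,q)$ it gives $q=2c+8$ and $\dim Q=3c+16\ne54$. So there is a sphere factor, $\dim Q\ge64$, and $q\ge40$.

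EIX is quaternionic Kähler of dimension $112$. The 28th power of its fundamental class in degree $4$ is nonzero. As $p_1(\xi)$ spans $H^4(P;\mathbb R)$, we get $p_{28}(\xi^\perp)=p_1(\xi)^{28}\ne0$ in real cohomology. Hence $q\ge56$.

Thus $P=G_{\mathbb R}(p,q)$. With $n=p+q$, we have $c\le n/2-5$ and
$$(p,m)=(2,10),\ n\ge42,\qquad\text{or}\qquad(p,m)=(3,12),\ n\ge59.\tag{4}$$
Here $k=q$ or $2q-1$, respectively, so $k\ge20p$. The number $h=\dim Q-k=n-2-c$ satisfies $2m\le h\le k$.

**Step 2: bounds on the shape operator.** Give
$$V=\{F\in\mathbb R^{n\times p}:F^TF=I\}$$
its Euclidean induced metric. Scale $P$ so that $V\to P$ is a Riemannian submersion. Its horizontal vectors at $F$ are the matrices $v$ with $F^Tv=0$.

If $v$ has singular values $\sigma_1\ge\dots\ge\sigma_p$, the eigenvalues of $R(\cdot,v)v$ are the squares of the restricted roots [H]. These are $(\sigma_i\pm\sigma_j)^2$ for $i<j$, each once, and $\sigma_i^2$, each $q-p$ times. There are also $p$ zeros.

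For a unit vector of rank one, all eigenvalues are $0$ or $1$, and the kernel has dimension $k$. So $\delta\le1$.

For a unit normal $\nu$, the $\sigma_1^2$-eigenspace meets $TQ$, since $q-p>c$. Apply (2) to $\pm\nu$ with $\varphi=\cos\sigma_1t$. This gives $\rho\le\pi/(2\sigma_1)\le\pi\sqrt p/2$. Applying (2) with $\varphi=1-t/b$ shows that all eigenvalues of $S_\nu$ have modulus at most $1/\rho$.

Now $\rho/\sqrt k<0.36$, and $\tan x\le1.05x$ on $[0,0.36]$. Hence
$$\tau\le\sqrt k\tan(\rho/\sqrt k)\le1.05\rho\le1.65\sqrt p.\tag{5}$$

Write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. We claim that every tangent $h$-plane $Z$ satisfies
$$\|S_\nu|_Z\|_1\le3\tau,\qquad\|S_\nu|_Z\|_2^2\le3\tau/\rho\le3.2.\tag{6}$$
Split $Z=Z_+\oplus Z_-$ according to the signs of the eigenvalues of $S_\nu|_Z$, and put $a_\pm=\dim Z_\pm\le k$. The complement $Z^\perp\subset TQ$ is a $k$-plane, so $t=\operatorname{tr}S_\nu|_{Z^\perp}$ satisfies $|t|\le\tau$. Complete $Z_\pm$ to a $k$-plane using vectors from a fixed orthonormal basis of $Z^\perp$. Averaging (1) over all choices gives
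$$\big|\operatorname{tr}S_\nu|_{Z_\pm}+(1-a_\pm/k)t\big|\le\tau.$$
Subtraction gives the first bound in (6). The eigenvalue bound then gives the second.

**Step 3: the frame bundle.** Let $M\subset V$ be the preimage of $Q$. It lies in the sphere of radius $\sqrt p$. The inclusion $M\to V$ is $10$-connected, so $M$ is $9$-connected. The fibre of $M\to Q$ is $SO(2)$ or $SO(3)$, so $\pi_mM$ is infinite. As $m\le18$, the rational Hurewicz theorem gives
$$H_m(M;\mathbb Q)\ne0.\tag{7}$$

Split $B=B'+B''$, where $B'$ comes from $V\subset\mathbb R^{n\times p}$ and $B''$ from $M\subset V$. Their values are orthogonal, so $\Theta(B)=\Theta(B')+\Theta(B'')$. Fix $F\in M$ and an orthonormal basis $(e_i)$ of $T_FM$.

**Step 4: the term $B'$.** Differentiating $F^TF=I$ gives
$$B'(v,w)=-\tfrac12F(v^Tw+w^Tv).$$
Let $(C_a)$ be an orthonormal basis of the symmetric $p\times p$ matrices. The $FC_a$ form an orthonormal basis of the normal space of $V$, and $\sum C_a^2=\frac{p+1}2I$. Therefore
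$$\sum_j|B'(e_i,e_j)|^2=\sum_{a,j}\langle e_iC_a,e_j\rangle^2\le\tfrac{p+1}2.$$

The sum of $v^Tv$ over an orthonormal basis of $\mathbb R^{n\times p}$ is $nI$, and each term is at most $I$. Remove the $FC_a$, the $c$ normals of $M$ in $V$, and $e_1,\dots,e_m$. This leaves
$$\sum_{j>m}e_j^Te_j\ge\big(n-\tfrac{p+1}2-c-m\big)I.$$
Each $e_i^Te_i$ is positive semidefinite with trace one. Hence
$$\Theta(B')\le-m\big(n-c-m-\tfrac32(p+1)\big).\tag{8}$$

**Step 5: the term $B''$.** Write $T_FM=TQ\oplus\mathcal V$, where $\mathcal V=\{F\omega:\omega^T=-\omega\}$ has dimension at most $p$. A lifted unit normal field satisfies $\nu(Fg)=\nu(F)g$ for $g\in SO(p)$. Its derivative along $F\omega$ is therefore the horizontal vector $\nu\omega$. So the shape operator of $M$ in $V$ is
$$A=\begin{pmatrix}S_\nu&O\\O^T&0\end{pmatrix},\qquad\|O\|_2^2\le\sum_\omega|\nu\omega|^2=\tfrac{p-1}2,$$
where $\omega$ runs through an orthonormal basis of the skew matrices. In particular, $\|O\|_1\le\sqrt p$.

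Let $U=\operatorname{span}(e_1,\dots,e_m)$. Since $h\ge2m$, we can choose an $h$-plane $Z\subset TQ$ such that $\tilde Z=Z\oplus\mathcal V$ contains $U+AU$. By (1), (5) and (6),
$$2\sum_{i\le m<j}\langle Ae_i,e_j\rangle^2\le\|A|_{\tilde Z}\|_2^2\le p+2.2,$$
$$\big|\operatorname{tr}A|_U-\operatorname{tr}A|_{U^\perp}\big|\le\big|\operatorname{tr}S_\nu|_{Z^\perp}\big|+\|A|_{\tilde Z}\|_1\le4\tau+2\sqrt p\le8.6\sqrt p.$$

Put $H_1=\sum_{i\le m}B''(e_i,e_i)$ and $H_2=\sum_{j>m}B''(e_j,e_j)$. The second estimate holds for every unit normal, so
$$-\langle H_1,H_2\rangle\le\tfrac14|H_1-H_2|^2\le19p.$$
Summing the first estimate over $c$ orthonormal normals now gives
$$\Theta(B'')\le(p+2.2)c+19p.\tag{9}$$

Add (8) and (9), and use $c\le n/2-5$:
$$\Theta(B)\le112-2.9n\quad(p=2),\qquad\Theta(B)\le187-3.4n\quad(p=3).$$
Both bounds are negative by (4). The Lawson–Simons theorem contradicts (7). Thus neither exception occurs.

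## 7. End of the proof

Part 1 was proved in §3. Propositions 3 and 4, together with §6, prove parts 2 and 3 and the decomposition in part 4.

If $\Sigma$ had no factor in part 4, then $X$ would be an earlier member of the series of $P$. So $c$ would be at least the gap listed in §1. In all seven rows that gap exceeds $d/2$, whereas $c\le d/2-4$. This proves Theorem 1. ∎
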